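\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{cite}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\G}{\Gamma}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\bcal}{\mathcal{B}}
\newcommand{\dcal}{\mathcal{D}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\rbb}{\mathbb{R}}
\newcommand{\zbb}{\mathbb{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diam}{diam}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\bf Mirror symmetry \& brane webs on compact $SU(4)$-structure backgrounds}
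\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Type IIB supergravity on eight-manifolds with $SU(4)$-structure has a complex and a symplectic supersymmetric system, which Minasian and Prins related by T-duality in the semi-flat setting. We extend their map to varying phase and non-primitive NSNS flux, and prove that compact mirror pairs exist with prescribed sources. At weak coupling, every tadpole-cancelling web of D5-branes over a torus gives an exact mirror pair. The branes are localized on the base and may have arbitrary intersections and junctions. The orientifold planes are smoothed over a width of order $\sqrt{g_s}$. The existence theorem holds in every dimension, and also solves the six-dimensional systems of Lau, Tseng and Yau with prescribed source.
\end{abstract}

\tableofcontents

\section{Introduction and discussion}

In the SYZ picture \cite{syz}, mirror manifolds are dual torus fibrations over a common base. This makes sense for flux backgrounds too, where the internal space is complex or symplectic but not K\"ahler. Lau, Tseng and Yau (LTY) \cite{lty} showed that the Fourier-Mukai transform exchanges semi-flat solutions of the six-dimensional type IIA and IIB systems of \cite{gmpt,ty}. In eight internal dimensions, Minasian and Prins \cite{mp} found a symplectic supersymmetric system of type IIB and showed that it is T-dual to the complex system of \cite{pt}.

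These results turn one solution into another, but do not provide a solution to start from. On a compact space the fluxes need sources, and the Bianchi identity with a given source is a nonlinear differential equation. The existence of compact backgrounds for the two systems was left open in \cite{mp}.

Subsequent constructions of compact mirror pairs use left-invariant structures on solvmanifolds \cite{bv,cgkm}. There the problem is algebraic, and the source is read off from the solution. When all sources are parallel, they can be localized by solving a linear Poisson equation \cite{schulz,scan}. Analytic work on the six-dimensional systems has concerned the source-free equations \cite{fppz} and non-compact solutions of cohomogeneity one \cite{fg}. For webs and localized intersections there are series expansions \cite{lunin}, an obstruction to diagonal metrics \cite{bfsw}, and, in related compact orientifolds, solutions to first \cite{jung,mpqt} and second \cite{aw} order. We know of no existence theorem for either system with general intersecting sources. The purpose of this paper is to prove one.

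We first show that both systems reduce to the same equation on the base $\bcal$ (theorem \ref{mirror}). In contrast to \cite{mp}, the phase of the Killing spinors on the complex side need not be constant, and the NSNS flux need not be primitive. For five-brane sources the problem becomes one for a single metric $h$ on $\bcal$:
\begin{equation}\label{main}
\p_j\big(\sqrt{\det h}\;h^{jk}\big)=0\;,\qquad S(h)=\rho\;.
\end{equation}
Here $S$ is the linearized Riemann tensor and $\rho$ is the source. D-branes contribute positive sectional curvature to $\rho$, and orientifold planes negative.

Our main result, theorem \ref{exist}, solves \eqref{main} on a torus of any dimension. It assumes that $\rho=S(h_0)$ for a bounded, uniformly positive $h_0$, and that the \emph{negative} part of $\rho$ is small. There is no upper bound on $\rho$ and no bound on derivatives of $h_0$, so delta-function D-branes are allowed. For smooth data we also prove uniqueness among metrics obeying an explicit lower bound. It follows that at weak coupling any web of D5-branes which cancels the tadpole gives a compact mirror pair (theorem \ref{webs}). The examples include pairs with non-constant phase, and pairs of manifolds which admit no K\"ahler metric.

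The idea is that solutions of \eqref{main} are maximal spacelike submanifolds in a space of split signature whose curvature is $\rho$. In particular, D-branes can only increase the Ricci curvature of $h$. Split signature appears in semi-flat Calabi-Yau geometry in \cite{hitchin} and in optimal transport in \cite{kmw,blmr}. The favourable signs in the curvature identities of maximal submanifolds are known from \cite{cy,ishihara,yli}. We combine them with the Bochner technique of Li and Gallot \cite{li,gallot}.

The results have the following limits. We work in two-derivative supergravity and in the semi-flat setting, so there are no singular fibers and all sources are smeared along the fibers. Negative sources are smoothed on the base as well; section \ref{sharp} shows that the lower bound on $\rho$ cannot be dropped from the theorem. We do not treat D3- or D7-sources in the existence theorem. For singular sources we prove neither uniqueness nor precise asymptotics at the branes.

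Section \ref{susy} recalls the two systems, and section \ref{ms} reduces them to the base. The estimates are derived in section \ref{geom} and the existence theorem is proved in section \ref{ex}. Section \ref{bw} applies it to brane webs. One curvature computation is deferred to appendix \ref{simons}.

As for notation, $n=\dim\bcal$, and fields on the complex side carry a check. We write $\p_j=\p/\p r^j$ for affine coordinates $r^j$, and $\delta$ for the Euclidean metric. Averages with respect to Lebesgue measure and to the volume form of $h$ are denoted by $\av{\,\cdot\,}$ and $\av{\,\cdot\,}_h$.

\section{Supersymmetry}\label{susy}

We use the conventions of \cite{mp}. Consider type IIB on $\rbb^{1,1}\times M_8$ with warp factor $A$, dilaton $\phi$, NSNS flux $H$ and internal RR flux $F$. For pure internal spinors, $\mathcal N=(2,0)$ supersymmetry is equivalent to \cite{pt,rosa}
\begin{equation}\label{ps}
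\begin{split}
\d_H\big(e^{2A-\phi}\Re\Psi_1\big)&=e^{2A}\star\sigma F\\
\d_H\big(e^{2A-\phi}\Psi_2\big)&=0\\
\d_H^{\mathcal J_2}\big(e^{-\phi}\Im\Psi_1\big)&=F\;.
\end{split}
\end{equation}
Here $\d_H=\d+H\wedge$, $\sigma$ reverses the order of indices, and $\d_H^{\mathcal J_2}=[\d_H,\mathcal J_2]$ with $\mathcal J_2$ the generalized complex structure of $\Psi_2$. The source is $\d_HF$. Where it vanishes, a supersymmetric solution with $\d H=0$ solves all equations of motion, provided the external $B$-field equation $(F\wedge\sigma F)_8=0$ holds. We then call it a background.

Let $(J,\Omega)$ be an $SU(4)$-structure with $2^{-4}\Omega\wedge\bar\Omega=J^4/4!$. Below we restate the torsion class conditions of \cite[sections 4.1, 4.2]{mp} in terms of forms. In both cases $F$ is determined by the last line of \eqref{ps}.

\subsection{Complex supersymmetric system}
For $\Psi_1=-e^{-i\check\vt}e^{-i\check J}$ and $\Psi_2=-e^{i\check\vt}\check\Omega$, supersymmetry holds if and only if
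\begin{equation}\label{cplx}
\begin{split}
&\d\big(e^{2A-\check\phi+i\check\vt}\check\Omega\big)=0\;,\qquad \check H^{(3,0)}=0\;,\\
&\check H+i\,\d\check J=-\tfrac{2i}{3}\,\d(A-\check\phi+i\check\vt)\wedge\check J+\text{primitive}\;.
\end{split}
\end{equation}
The second line combines the conditions $W_4=\frac23\p(\check\phi-A)$ and $h_3^{(1,0)}=\frac23\p\check\vt$ of \cite{pt}.

\subsection{Symplectic supersymmetric system}
For $\Psi_1=-\Omega$ and $\Psi_2$ a constant phase times $e^{-iJ}$, supersymmetry holds if and only if
\begin{equation}\label{symp}
H=0\;,\qquad \d J=0\;,\qquad \phi=2A\;,\qquad \big(\d(e^{-A}\Omega)\big)^{(4,1)}=0\;,
\end{equation}
up to a constant shift of $A$. The last condition is $W_5=\p A$. The flux $F$ is a three-form.

\section{Mirror symmetry}\label{ms}

\subsection{Torus fibrations}
Let $\bcal$ have an affine atlas with linear parts in $SL(n,\zbb)$. Let $M_A$ and $M_B$ be the quotients of $T^*\bcal$ and $T\bcal$ by their lattices, with fiber coordinates $\theta_j$ and $\check\theta^j$. Then $z^j=\check\theta^j+ir^j$ are holomorphic coordinates on $M_B$. In this section $n=4$ unless stated otherwise.

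\begin{defn}
\emph{Semi-flat data} on $\bcal$ consist of a complex symmetric tensor $\tau_{jk}$ with $\gamma=\Im\tau$ positive definite, and a nowhere vanishing complex function $w$. They determine a warp factor by
\begin{equation}\label{warp}
e^{-2A}=|w|\sqrt{\det\gamma}\;.
\end{equation}
On $M_A$ they determine the fields $\phi=2A$, $H=0$ and
\begin{equation}\label{Aside}
J=\d\theta_j\wedge\d r^j\;,\qquad e^{-2A}\Omega=w\,\zeta_1\wedge\dots\wedge\zeta_4\;,\qquad \zeta_j=\d\theta_j+\tau_{jk}\d r^k\;.
\end{equation}
On $M_B$ they determine the fields $\check H=\d\check B$ and
\begin{equation}\label{Bside}
\check B+i\check J=\tau_{jk}\,\d\check\theta^j\wedge\d r^k\;,\qquad e^{-\check\phi+i\check\vt}=w\;,\qquad e^{2A}w\,\check\Omega=\d z^1\wedge\dots\wedge\d z^4\;.
\end{equation}
\end{defn}

We have $J=\frac i2\gamma^{jk}\zeta_j\wedge\bar\zeta_k$ and $\check J=\frac i2\gamma_{jk}\d z^j\wedge\d\bar z^k$, so \eqref{warp} normalizes both $SU(4)$-structures. The tensor $\Re\tau$ is a connection on $M_A$ and a $B$-field on $M_B$. The function $\arg w$ is the Lagrangian phase of the fibers on $M_A$ and the phase $\check\vt$ on $M_B$.

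\subsection{T-duality}
On fiber-invariant forms let $T(\alpha)=\int_{\check\theta}\alpha\wedge\exp(\d\check\theta^j\wedge\d\theta_j)$. For a symmetric tensor $h$ let
\begin{equation}\label{S}
S(h)_{ijkl}=\tfrac12\big(\p_j\p_kh_{il}+\p_i\p_lh_{jk}-\p_i\p_kh_{jl}-\p_j\p_lh_{ik}\big)\;.
\end{equation}
The following extends the mirror map of \cite{mp}. The equivalence of the first two statements is expected from the T-duality covariance of pure spinor equations \cite{gmpw}. It is the third that we shall need.

\begin{thm}\label{mirror}
For semi-flat data $(\tau,w)$ the following are equivalent:
\begin{enumerate}
\item The fields on $M_A$ solve the symplectic system.
\item The fields on $M_B$ solve the complex system.
\item The data satisfy
\begin{equation}\label{master}
\d\log(we^A)=\tfrac i2\Theta\;,\qquad \Theta\equiv\gamma^{jk}(\p_m\tau_{jk}-\p_j\tau_{km})\,\d r^m\;.
\end{equation}
\end{enumerate}
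In this case $T(e^{\check B}\check F)=\pm F$, and the sources on both sides are given by $\d\d^c\Im(we^{\check B+i\check J})$. Up to non-zero constants, its components of degree $2,4,6,8$ are
\begin{equation}\label{sources}
\p_j\p_k\Im w\;,\quad S\big(\Im(w\tau)\big)\;,\quad \d\d^c\Im\big(w(\check B+i\check J)^2\big)\;,\quad \p_j\p_k\Im(w\cof\tau)^{jk}\;.
\end{equation}
Where these vanish, both solutions are backgrounds.
\end{thm}

\begin{proof}
On $M_A$ only the last condition of \eqref{symp} is not automatic. Put $\Omega_0=\zeta_1\wedge\dots\wedge\zeta_4$ and $u^l=\gamma^{lj}\zeta_j$, so that $\d r^l=(u^l-\bar u^l)/2i$. Then
\[
(\d\zeta_j)^{(1,1)}=\tfrac14\p_l\tau_{jk}\,(\bar u^l\wedge u^k-\bar u^k\wedge u^l)\;,\qquad
(\d\Omega_0)^{(4,1)}=\tfrac14\Theta_m\bar u^m\wedge\Omega_0\;.
\]
A function $f$ on $\bcal$ has $(\d f)^{(0,1)}=\frac i2\p_mf\,\bar u^m$. Since $e^{-A}\Omega=we^A\Omega_0$, the condition reads $\frac i2\d\log(we^A)+\frac14\Theta=0$, which is \eqref{master}.

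On $M_B$ the first line of \eqref{cplx} is automatic, because $\check B$ is of type $(1,1)$. Let $\check\Lambda$ be the contraction with $\check J$. From
$\check\Lambda(\d r^m\wedge\d\check\theta^j\wedge\d r^k)=\gamma^{jk}\d r^m-\gamma^{jm}\d r^k$
we get $\check\Lambda\,\d(\check B+i\check J)=\Theta$. Hence
\[
\check H+i\,\d\check J=\tfrac13\Theta\wedge\check J+\text{primitive}\;,
\]
and the second line of \eqref{cplx} is again \eqref{master}.

The last line of \eqref{ps} gives $e^{\check B}\check F=\pm\d^c\Im(we^{\check B+i\check J})$ and $F=\pm\d^\Lambda\Im(w\Omega_0)$, where $\d^\Lambda=[\d,\Lambda]$ and $\Lambda$ is the contraction with $J$. The fiber integral gives $T(e^{\check B+i\check J})=\pm\Omega_0$. On fiber-invariant forms,
\[
\d=\d r^j\wedge\p_j\;,\qquad \d^c=\pm\d\check\theta^j\wedge\p_j\;,\qquad \d^\Lambda=\pm\iota_{\p/\p\theta_j}\p_j\;.
\]
So $T$ takes $(\d,\d^c)$ to $(\d,\d^\Lambda)$ up to sign, as in \cite{lty,mp}. This relates the fluxes and sources, and expanding the exponential gives \eqref{sources}. Finally, $(F\wedge\sigma F)_8=0$ because $F$ is a three-form. This is the Mukai pairing, which $T$ and $e^{\check B}$ preserve \cite{cg}, so it vanishes for $\check F$ too.
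\end{proof}

We call a solution of \eqref{master} a \emph{mirror pair}. On $M_B$, the four entries of \eqref{sources} are the D7-, D5-, D3- and D1-sources.

\subsection{Five-brane sources}\label{five}

For a metric $h$ on $\bcal$, in any dimension, set
\[
\G_{a,jk}=\tfrac12(\p_jh_{ak}+\p_kh_{aj}-\p_ah_{jk})\;,\qquad E_a=h^{jk}\G_{a,jk}\;,\qquad \hf^{jk}=\sqrt{\det h}\;h^{jk}\;.
\]
Then $\p_j\hf^{jk}=-\hf^{ka}E_a$.

\begin{defn}
The metric $h$ is \emph{harmonic} if $E=0$, that is, if the affine coordinates are harmonic functions. Its Laplacian is then $\Delta=h^{jk}\p_j\p_k$.
\end{defn}

\begin{propn}\label{reduce}
Let $h$ be a metric on $\bcal$, $Z$ a positive function and $\mu$ a real constant with $\mu^2Z<\sqrt{\det h}$. Define $q=p+i\mu$ by $p>0$ and $|q|^2Z=\sqrt{\det h}$. Then
\begin{equation}\label{ansatz}
\tau=\frac{i}{q}\,h\;,\qquad w=\frac{q^2}{p}
\end{equation}
is a mirror pair if and only if $h$ is harmonic and $\mu\,\d Z=0$. Its sources \eqref{sources} are
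\[
0\;,\qquad S(h)\;,\qquad 0\;,\qquad -\p_j(\hf^{jk}\p_kZ)\;.
\]
\end{propn}

\begin{proof}
We have $\gamma=p\,h/|q|^2$, hence $e^{-2A}=pZ$ and $we^A=q^2p^{-3/2}Z^{-1/2}$. Also
\[
\Theta=\frac{i\bar q}{p}\Big(\d\log\sqrt{\det h}-E-\frac{3\,\d p}{q}\Big)\;,\qquad \d\log\sqrt{\det h}=\d\log Z+\frac{2p\,\d p}{|q|^2}\;.
\]
Using $\bar q=2p-q$, the terms in $\d p$ cancel from \eqref{master}:
\[
\d\log(we^A)-\tfrac i2\Theta=-\frac1{2p}\big(\bar q\,E+i\mu\,\d\log Z\big)\;.
\]
The real and imaginary parts give the first claim. The second follows from
\begin{equation}\label{imparts}
\Im w=2\mu\;,\quad \Im(w\tau)=h\;,\quad \Im(w\,\tau\otimes\tau)=0\;,\quad \Im(w\cof\tau)=-Z\hf\;.\qedhere
\end{equation}
\end{proof}

Thus for $Z=1$ every solution of \eqref{main} with $\det h$ bounded below gives a family of mirror pairs with source $\rho$, labelled by $\mu$. This parameter is an analogue of the duality rotation of \cite{mm}. For $\mu=0$ and smooth $h$, one can also add any smooth D1-source of zero integral, by solving a Poisson equation for $Z$ and adding a large constant.

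To fix the sign of the source, take $\mu=0$, $Z=1$ and $h=\mathrm{diag}(f,f,1,1)$ with $f=f(r^1,r^2)$. This is the usual D5-brane solution, with $e^{\check\phi}=f^{-1/2}$ and $S_{1212}=-\frac12(\p_1^2+\p_2^2)f$. So D-branes contribute positively to $S_{1212}$.

The same equations govern the six-dimensional systems. For $n=3$ let $J_B$ be the Hermitian form on $M_B$ with matrix $(\det h)^{-1/4}h$. Its cofactor matrix is $\hf$, so $\d J_B^2=0$ if and only if $h$ is harmonic. Its conformal factor $K_B$ is a constant times $(\det h)^{-1/4}$, so the LTY source $2i\p\bar\p(K_B^{-1}J_B)$ is a constant times $S(h)$. Hence \eqref{main} is the semi-flat LTY 2B system. By \cite[Theorem 5.1]{lty}, its Fourier-Mukai transform solves the 2A system with the transformed source.

\section{Geometry of the base}\label{geom}

From now on $n\geq2$ is arbitrary. For a one-form $v$ let $(\dcal v)_{jk}=\p_jv_k+\p_kv_j$. Since $S(\dcal v)=0$, we look for solutions of \eqref{main} of the form $h=h_0+\dcal v$, where $S(h_0)=\rho$. Such an $h$ is the metric induced on the graph $y=v(r)$ by the metric $h_0+2\,\d r^j\d y_j$ on $T^*\bcal$. This has split signature and curvature $\rho$, and $h$ is harmonic when the volume of the graph is stationary. (The volume is the semi-flat form of the dilaton functional of \cite{grst}.) This picture motivates the identities below, but we derive them directly.

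\subsection{A Bochner formula}

Adding $\dcal\psi$ to $h$ adds $\p_j\p_k\psi_a$ to $\G_{a,jk}$. Therefore $E=0$ is a quasilinear elliptic system for $v$, with linearization
\begin{equation}\label{L}
(\lcal\psi)_a=h^{jk}\p_j\p_k\psi_a-2\,\G_a{}^{jk}\p_j\psi_k\;.
\end{equation}
Indices are raised, and norms taken, with $h$. The constant forms $\d r^a$ lie in $\ker\lcal$.

\begin{lem}\label{bochner}
Let $h$ be harmonic, $\rho=S(h)$ and $\hat\rho_{jl}=h^{ik}\rho_{ijkl}$. For a one-form $\psi$ put $X_{ja}=\psi^b\G_{b,ja}$ and $Y_{ja}=\G_{a,jb}\psi^b$. Then
\begin{align}
\mathrm{Ric}(\psi,\psi)&=\hat\rho(\psi,\psi)+|Y|^2\;,\label{ric}\\
\tfrac12\Delta|\psi|^2&=\psi\cdot\lcal\psi+|\p\psi-Y|^2+|X|^2+\hat\rho(\psi,\psi)\;.\label{boch}
\end{align}
\end{lem}

\begin{proof}
The Riemann tensor is $R_{ijkl}=\rho_{ijkl}+h^{ab}(\G_{a,jk}\G_{b,il}-\G_{a,jl}\G_{b,ik})$. Contracting with $h^{ik}$ and using $E=0$ gives \eqref{ric}.

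The coordinates $r^a$ are harmonic, with Hessians $-\G^a_{jk}$. The ordinary Bochner formula for $h^{ab}=\d r^a\cdot\d r^b$ therefore gives
\[
\tfrac12(\Delta h^{ab})\psi_a\psi_b=|X|^2+\mathrm{Ric}(\psi,\psi)\;.
\]
Moreover $(\p_jh^{ab})\psi_b=-(X+Y)_j{}^a$ and $\psi^a\Delta\psi_a=\psi\cdot\lcal\psi+2X\cdot\p\psi$. The product rule now yields
\[
\tfrac12\Delta|\psi|^2=\psi\cdot\lcal\psi+2X\cdot\p\psi+|\p\psi|^2-2(X+Y)\cdot\p\psi+|X|^2+|Y|^2+\hat\rho(\psi,\psi)\;,
\]
which is \eqref{boch}.
\end{proof}

We combine this with a result of Li and Gallot \cite{li,gallot}; see \cite[sections 7.1, 9.2]{petersen}. On a closed $n$-manifold with $\mathrm{Ric}\geq-K$ and $0\le K\diam^2\leq1$, every smooth $f\geq0$ with $\Delta f\geq-2Kf$ satisfies
\[
\sup f\leq\exp\big(C_n\sqrt K\diam\big)\av{f^2}_h^{1/2}\;.
\]
Since $\av{f^2}_h\leq\av f_h\sup f$, there is a constant $\epsilon_n>0$ such that for these $f$
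\begin{equation}\label{mv}
K\diam^2\leq\epsilon_n\quad\Longrightarrow\quad \sup f\leq\Big(1+\frac1{2n}\Big)\av f_h\;.
\end{equation}

\subsection{Interior estimates}

\begin{lem}\label{local}
Let $Q'\Subset Q$ be concentric coordinate cubes, and $h$ a smooth harmonic metric on $Q$. Suppose that $\tr h^{-1}\leq U$, and that $\int h_{jj}\,\d r^j\leq N$ (no sum) along every coordinate segment in $Q$. Then for each $m$, $\|h\|_{C^m(Q')}$ is bounded in terms of $n,m,Q,Q',U,N$ and $\|S(h)\|_{C^{m+1}(Q)}$.
\end{lem}

\begin{proof}
Let $\rho=S(h)$ and $y=|\G|^2$. As $h\geq\delta/U$, the $h$-norms of $\rho$ and $\p\rho$ are bounded. Inequality \eqref{sim} of the appendix then gives $\Delta y\geq y^2/n-C$.

Choose a cube $Q''$ with $Q'\Subset Q''\Subset Q$, and a cutoff $0\le\chi\le1$ with compact support in $Q$ and equal to $1$ on $Q''$. Both $|\d\chi|^2$ and $\Delta\chi=h^{jk}\p_j\p_k\chi$ are bounded in terms of $U$. At a positive maximum of $\chi^2y$ we have $\chi\,\d y=-2y\,\d\chi$, so
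\[
0\geq\Delta(\chi^2y)\geq\chi^2(y^2/n-C)-Cy\;.
\]
Multiplying by $\chi^2$ bounds $\chi^2y$. Hence $|\G|\leq C$ on $Q''$.

Since $\p_kh_{jj}=2\G_{j,kj}$, we have $|\d\log h_{jj}|\leq2|\G|$. By Cauchy-Schwarz, every coordinate segment has $h$-length at most a constant times $\sqrt N$. Any two points of $Q''$ are joined in $Q''$ by $n$ such segments. Thus $\sup h_{jj}\leq C\inf h_{jj}$ on $Q''$, and the infimum is bounded by the integral hypothesis. So $h$, $h^{-1}$ and $\p h$ are bounded on $Q''$.

Finally, contracting \eqref{S} with $h^{ik}$ and using $E=0$ gives
\begin{equation}\label{laph}
h^{ik}\p_i\p_kh_{jl}=-2\hat\rho_{jl}-\p_jh^{ik}\,\G_{l,ik}-\p_lh^{ik}\,\G_{j,ik}\;.
\end{equation}
The coefficients are Lipschitz and the right-hand side is bounded. Interior $W^{2,p}$ and Schauder estimates give the higher bounds.
\end{proof}

\section{Compact solutions}\label{ex}

In this section $\bcal=\rbb^n/\zbb^n$.

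\begin{defn}
A \emph{source} is a distribution $\rho_{ijkl}$ with the algebraic symmetries of a Riemann tensor and $\p_{[m}\rho_{ij]kl}=0$. For $\kappa\geq0$ we write $\rho\geq-\kappa$ if
$\rho(V,W,V,W)+\kappa|V\wedge W|_\delta^2$
is a non-negative measure for all constant vectors $V,W$.
\end{defn}

\begin{thm}\label{exist}
For each $n\geq2$ there is a constant $c_n>0$ with the following property. Let $h_0$ be a measurable symmetric tensor on $\bcal$ and $\rho=S(h_0)$. Suppose that
\begin{equation}\label{hyp}
N^{-1}\delta\leq h_0\leq N\delta\;,\qquad \rho\geq-\kappa\;,\qquad \kappa N^3\leq c_n\;.
\end{equation}
\begin{enumerate}
\item If $h_0$ is smooth, there is exactly one smooth metric $h$ with
\begin{equation}\label{concl}
\p_j\hf^{jk}=0\;,\qquad S(h)=\rho\;,\qquad \av h=\av{h_0}\;,\qquad \tr h^{-1}\leq(n+1)N\;.
\end{equation}
\item Suppose only that $\rho$ is smooth outside a closed set $\Sigma$ of zero $(n-1)$-dimensional Hausdorff measure. Then there is a smooth metric $h$ on $\bcal\setminus\Sigma$, with $h\in L^1(\bcal)$ and $\hf\in L^2(\bcal)$, which satisfies \eqref{concl}. Both differential equations hold as distributions on all of $\bcal$.
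\end{enumerate}
\end{thm}

\subsection{Smooth sources}

\begin{proof}[Proof of part 1]
Put $c_n=\epsilon_n/(n+1)^5$ and $U=(n+1)N$. For $t\in[0,1]$ let $g_t=(1-t)\av{h_0}+t\,h_0$. Then $S(g_t)=t\rho$, and $g_t$ satisfies \eqref{hyp}. Let $\mathcal M$ be the set of pairs $(t,v)$, with $v$ a smooth one-form of zero mean, such that $h=g_t+\dcal v$ is a harmonic metric with $\tr h^{-1}\leq U$. We show that the projection $\mathcal M\to[0,1]$ is a bijection. In the first four steps we fix $(t,v)\in\mathcal M$.

\emph{Step 1: diameter and curvature.} On a closed coordinate circle the term $2\p_jv_j$ integrates to zero, so
\begin{equation}\label{circle}
\oint h_{jj}\,\d r^j=\oint(g_t)_{jj}\,\d r^j\leq N\qquad\text{(no sum)}\;.
\end{equation}
Each such circle has length at most $\sqrt N$, hence $\diam(\bcal,h)\leq n\sqrt N$.

Every vector satisfies $|V|_\delta^2\leq U|V|_h^2$. Taking the trace of $t\rho\geq-\kappa$ in an $h$-orthonormal frame gives $t\hat\rho\geq-Kh$, with $K=(n-1)\kappa U^2$. By lemma \ref{bochner},
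\[
\mathrm{Ric}\geq-K\;,\qquad \Delta|\psi|^2\geq-2K|\psi|^2\quad\text{for all }\psi\in\ker\lcal\;.
\]
As $K\diam^2\leq(n+1)^5\kappa N^3\leq\epsilon_n$, we may apply \eqref{mv} to these functions $|\psi|^2$ and to their sums.

\emph{Step 2: the lower bound improves.} Since $\hf$ is divergence-free, $\int\hf^{jk}(\dcal v)_{jk}=0$. Therefore
\[
n=\av{h^{jk}h_{jk}}_h=\av{h^{jk}(g_t)_{jk}}_h\geq N^{-1}\av{\tr h^{-1}}_h\;.
\]
Now $\tr h^{-1}=\sum_a|\d r^a|^2$ and $\d r^a\in\ker\lcal$. So \eqref{mv} gives
\begin{equation}\label{strict}
\tr h^{-1}\leq(n+\tfrac12)N<U\;.
\end{equation}

\emph{Step 3: $\ker\lcal$ consists of the constant forms.} We use the counting argument of \cite{li}. Let $\psi_1,\dots,\psi_m$ be a basis of $\ker\lcal$ with $\av{\psi_i\cdot\psi_j}_h=\delta_{ij}$. The function $f=\sum_i|\psi_i|^2$ does not depend on the choice of such a basis. Evaluation at a point has rank at most $n$, so we can choose the basis with at most $n$ elements non-zero there. By \eqref{mv}, $f\leq n+\frac12$ at that point, and so everywhere. Hence $m=\av f_h<n+1$, and the $\d r^a$ span the kernel.

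\emph{Step 4: openness.} The map $(t,v)\mapsto\p_j\hf^{jk}$ sends $C^{2,\alpha}$ one-forms to $C^{0,\alpha}$ vectors of zero mean. At a zero, its derivative in $v$ is $\psi\mapsto-\hf^{ka}(\lcal\psi)_a$. The operator $\lcal$ is a scalar Laplacian plus first-order terms, so the derivative has index zero between the full H\"older spaces. By step 3 its range has codimension $n$. The range consists of vectors of zero mean, so it contains all of them. The derivative is thus an isomorphism between the spaces of zero mean.

By the implicit function theorem, the nearby zeros form a graph over $t$. They are smooth by elliptic regularity, and lie in $\mathcal M$ by \eqref{strict}. So $\mathcal M\to[0,1]$ is a local homeomorphism.

\emph{Step 5: compactness.} By \eqref{circle} and lemma \ref{local}, $h$ is bounded in every $C^m$, uniformly on $\mathcal M$. Then $\dcal v$ is bounded in every $C^m$, and by Fourier expansion so is $v$. Limits obey $h\geq\delta/U$ and lie in $\mathcal M$. Hence $\mathcal M$ is compact, and $\mathcal M\to[0,1]$ is a finite covering.

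\emph{Step 6: the fiber over $t=0$.} It contains $v=0$. For any other point we have $S(h)=0$. Integrating \eqref{boch} with $\psi=\d r^a$ gives $X=0$ for each $a$, so $\G=0$. Thus $h$ is constant, $\dcal v=0$ and $v=0$. The covering therefore has one sheet.

The fiber over $t=1$ is a solution of \eqref{concl}. For uniqueness it remains to see that any solution has the form $h_0+\dcal v$. The difference $k=h-h_0$ has zero mean and $S(k)=0$. By \eqref{S}, its Fourier coefficient at $\xi\neq0$ vanishes on $\xi^\perp\times\xi^\perp$, so it equals $\xi_ja_k+\xi_ka_j$ for some $a$. This gives $v$.
\end{proof}

\subsection{Localized sources}

\begin{proof}[Proof of part 2]
Convolution with a non-negative mollifier of width $s$ commutes with $S$, and preserves \eqref{hyp} and the mean. Part 1 gives solutions $h^s=h_0^s+\dcal v^s$ for the mollified data. By \eqref{circle} and lemma \ref{local}, a subsequence converges smoothly on compact subsets of $\bcal\setminus\Sigma$ to a harmonic metric $h$ with $\tr h^{-1}\leq U$. We must show that neither $h^s$ nor $\hf^s$ concentrates on $\Sigma$.

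Let $\Sigma_\eta$ be the $\eta$-neighbourhood of $\Sigma$, and $\pi_j$ the projection which forgets $r^j$. By \eqref{circle},
\[
\int_{\Sigma_\eta}h^s_{jj}\leq N\,\mathrm{vol}_{n-1}\big(\pi_j\Sigma_\eta\big)\;.
\]
The set $\pi_j\Sigma$ is compact and has measure zero, so this tends to zero with $\eta$, uniformly in $s$. The diagonal entries of $h^s$ dominate the others. Hence $h^s\to h$ in $L^1$, which gives $S(h)=\rho$ and $\av h=\av{h_0}$.

Next, $h^s$ is bounded above by the symmetric part of the matrix $N\delta_{jk}+2\p_jv_k^s$. Adding an antisymmetric matrix to a positive definite one does not decrease the determinant. The minors of $\p v^s$ are total derivatives. Therefore
\[
\int_\bcal\det h^s\leq\int_\bcal\det(N\delta+2\p v^s)=N^n\;.
\]
Together with $\tr(h^s)^{-1}\leq U$, this bounds $\hf^s$ in $L^2$. It converges almost everywhere to $\hf$, hence weakly in $L^2$. So $\p_j\hf^{jk}=0$ on all of $\bcal$.
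\end{proof}

By uniqueness in part 1, and by using a radial mollifier in part 2, the solution is invariant under every isometry of $(\bcal,\delta)$ which preserves $h_0$.

\section{Brane webs}\label{bw}

\begin{defn}
A \emph{web} on $\rbb^n/\zbb^n$ is a source of the form
\[
\rho=\sum_Pq_P\,\delta_P\;\nu_P\otimes\nu_P\;,\qquad q_P>0\;.
\]
The sum runs over finitely many compact convex polyhedra $P$ of dimension $n-2$, with surface measures $\delta_P$ and unit conormal two-forms $\nu_P$.
\end{defn}

The condition $\p_{[m}\rho_{ij]kl}=0$ is the balancing condition familiar from tropical cycles. For $n=3$ it says that the edge directions, weighted by $q_P$, sum to zero at each vertex. Any finite union of flat subtori of codimension two is a web, with arbitrary positive weights. Every web satisfies $\rho\geq0$.

For $n=4$, a face $P$ describes D5-branes on the complex cycle $TP$ in $M_B$, and on the conormal bundle of $P$ in $M_A$, both averaged over fiber translations. The top-degree pullbacks of $we^{\check B+i\check J}$ and of $e^{-2A}\Omega$ to these cycles have coefficient $\pm w\det(\tau|_P)$. For \eqref{ansatz} this is real on every two-plane, so the calibration condition puts no further constraint on $h$.

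\subsection{Mirror pairs from webs}

The harmonic function of a brane diverges logarithmically on the base. However, the divergence is of the form $\dcal v$, and can be removed from $h_0$.

\begin{lem}\label{pot}
For every web $\rho$ there is a bounded symmetric tensor $k$ of zero mean with $S(k)=\rho-\av\rho$.
\end{lem}

\begin{proof}
Regard a source as a form in each of its two index pairs, with exterior derivatives $\d_1$ and $\d_2$. Both annihilate it, and $S=-\frac12\d_1\d_2$. For a constant vector $y$, Cartan's formula applied in each pair gives
\begin{equation}\label{cartan}
S\big(\rho(y,\cdot\,,y,\cdot\,)\big)=-\tfrac12\,y^iy^k\p_i\p_k\rho\;.
\end{equation}
Let $G(y)=\chi(|y|)\,|y|^{-n}/\mathrm{vol}(S^{n-1})$, with $\chi$ a cutoff equal to $1$ near zero. We have $\p_k(y^iy^k|y|^{-n})=y^i|y|^{-n}$. Hence $\p_i\p_k(y^iy^kG)=\delta_0-\beta$, with $\beta$ smooth, compactly supported and of integral one. Define
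\[
k'_{jl}=-2\,\rho_{ijkl}*(y^iy^kG)\;.
\]
By \eqref{cartan}, $S(k')=\rho-\rho*\beta$.

Let $r$ be at distance $a>0$ from the plane spanned by a lift of a face $P$. For $r'$ in that face, the covector $\nu_P(r-r',\cdot\,)$ has norm $a$. The contribution of the face to $|k'(r)|$ is therefore at most a constant times
\[
\int_{\rbb^{n-2}}\frac{a^2\,\d^{n-2}x}{(a^2+|x|^2)^{n/2}}\;,
\]
which is finite and independent of $a$. Boundedly many lifts contribute, so $k'$ is bounded.

The remainder $\rho*\beta-\av\rho$ is a smooth source of zero mean. By \eqref{cartan}, its Fourier mode $\rho_\xi e^{i\xi\cdot r}$ is the image under $S$ of $2|\xi|^{-4}\rho_\xi(\xi,\cdot\,,\xi,\cdot\,)e^{i\xi\cdot r}$. Add these terms to $k'$ and subtract the mean.
\end{proof}

Let $\beta_\ve$ be a radial mollifier of width $\ve$.

\begin{thm}\label{webs}
Let $g$ be a constant metric, and let $\rho_D$ and $\rho_O$ be webs satisfying the tadpole condition $\av{\rho_D}=\av{\rho_O}$. There are $\lambda_0,C>0$ such that, for $0<\lambda\leq\lambda_0$ and $C\sqrt\lambda\leq\ve\leq1$, the system \eqref{main} has a solution with
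\[
\rho=\rho_D-\rho_O*\beta_\ve\;,\qquad \av h=g/\lambda\;.
\]
It is smooth away from the faces of $\rho_D$, uniformly positive, and satisfies \eqref{main} as distributions on the whole torus.

For $n=4$, $Z=1$ and each $\mu$ with $\mu^2<\inf\sqrt{\det h}$, it gives a compact mirror pair whose only source is $\rho$. Both members are backgrounds outside the support of $\rho$. For $n=3$ it gives mirror solutions of the LTY 2A and 2B systems.
\end{thm}

\begin{proof}
Let $k_D$ and $k_O$ be given by lemma \ref{pot}, and set $h_0=g+\lambda(k_D-k_O*\beta_\ve)$. The tadpole condition gives $S(h_0)=\lambda\rho$. Choose $N$ with $2N^{-1}\delta\leq g\leq\frac12N\delta$. The first condition of \eqref{hyp} then holds for small $\lambda$, uniformly in $\ve$.

The mass of $\rho_O$ in a ball of radius $\ve$ is $O(\ve^{n-2})$, so $|\rho_O*\beta_\ve|=O(\ve^{-2})$. As $\rho_D\geq0$, we have $\lambda\rho\geq-C'\lambda\ve^{-2}$. The remaining conditions of \eqref{hyp} hold once $C^2\geq C'N^3/c_n$. Apply part 2 of theorem \ref{exist} and divide the solution by $\lambda$; this preserves harmonicity.

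The other statements follow from theorem \ref{mirror} and section \ref{five}. The quantities \eqref{imparts} are integrable, so $F$ and $e^{\check B}\check F$ extend across the branes as currents. Their Bianchi identities hold there with exactly the source $\rho$.
\end{proof}

For $n=4$ and $\mu=0$ we have $e^{\check\phi}=(\det h)^{-1/4}$ and $\det\gamma=1$. So $\lambda$ is the string coupling at fixed volume, and the orientifold planes can be confined to tubes of width $O(\sqrt{g_s})$. The tadpole condition is necessary, since $S(h)$ has zero mean.

These solutions are not K\"ahler. Consider a small ball around a point of $\rho_D$ which lies outside the support of $\rho_O*\beta_\ve$. The trace of \eqref{laph} is
\[
\Delta\log\det h=-2h^{jl}\hat\rho_{jl}-|\p_ih_{jk}-\p_jh_{ik}|^2\;.
\]
Suppose $\det h$ were constant on the ball. Then $h$ would be bounded, and $\p_{[i}h_{j]k}$ would vanish off a set of codimension two, hence as a distribution. This gives $S(h)=0$ on the ball, a contradiction. So $p$ is not constant, and neither is $|we^A|=(p^2+\mu^2)p^{-3/2}$.

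It follows from \eqref{cplx} that $\d\check J\neq0$. Also $\Theta\neq0$, so $\p_{[l}\tau_{k]j}\neq0$ and the almost complex structure of $M_A$ is not integrable. For $\mu\neq0$ the phase $\check\vt=2\arg q$ varies, $\check H$ is not primitive, and the connection on $M_A$ is not flat. These pairs lie outside the setting of the mirror maps of \cite{lty,mp}.

\subsection{Examples}

\emph{Branes at angles.} On $T^4$, consider the reflections of $(r^1,r^2)$ and of $(r^1,r^3)$. Each fixes four two-tori. Let $\rho_O$ consist of these eight tori with weight $q_0$. Writing $\nu_{jk}=\d r^j\wedge\d r^k$,
\[
\av{\rho_O}=4q_0\,(\nu_{12}\otimes\nu_{12}+\nu_{13}\otimes\nu_{13})\;.
\]
Let $\rho_D$ be the sum of the four images, under the group generated by the reflections, of
\[
q_0\,\delta(r^1-a)\,\delta(r^2+r^3-b)\;(\nu_{12}+\nu_{13})\otimes(\nu_{12}+\nu_{13})\;.
\]
The cross terms cancel in the mean, so the tadpole condition holds. No D-brane is parallel to an orientifold plane, and for $a=0$ the D-branes intersect one another. For diagonal $g$ and $\mu=0$, theorem \ref{webs} gives a mirror pair invariant under both reflections.

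\emph{Nilmanifolds.} Fix an integer $m\neq0$. Let $\bcal$ be the quotient of $\rbb^4$ by the integral affine maps
\[
r^i\mapsto r^i+a^i\quad(i\leq3)\;,\qquad r^4\mapsto r^4+a^4-m(a^1r^2-a^2r^1)\;,\qquad a\in\zbb^4\;.
\]
This is a circle bundle over $T^3$, with global one-form $e^4=\d r^4+m(r^1\d r^2-r^2\d r^1)$. Consider
\[
h=\bar h+c\,e^4\otimes e^4\;,
\]
with $\bar h$ a metric on $T^3$ and $c>0$ constant. From \eqref{S},
\[
S(h)=S(\bar h)-3cm^2\,\nu_{12}\otimes\nu_{12}\;.
\]
The frame $V_1=\p_1+mr^2\p_4$, $V_2=\p_2-mr^1\p_4$, $V_3=\p_3$, $V_4=\p_4$ is divergence-free and obeys $\p_{V_i}V_j+\p_{V_j}V_i=0$. Hence the divergence of $\hf$ is $\sqrt c\;\p_i\bar\hf^{ij}\,V_j$, and $h$ is harmonic if and only if $\bar h$ is.

Now take any webs on $T^3$ with $\av{\rho_O}-\av{\rho_D}=3cm^2\nu_{12}\otimes\nu_{12}$. The tensor $h_0$ in the proof of theorem \ref{webs} then has source $\lambda(\rho_D-\rho_O*\beta_\ve+3cm^2\nu_{12}\otimes\nu_{12})$. The extra term is non-negative, so the proof applies unchanged and produces $\bar h$. We obtain a mirror pair over $\bcal$ with source the pullback of $\rho_D-\rho_O*\beta_\ve$. Here $\rho_O$ is a prescribed negative source, which in general is not the fixed locus of an involution.

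The spaces $M_A$ and $M_B$ are nilmanifolds with $b_1=5$ and $b_1=6$ respectively. Neither is a torus, so neither admits a K\"ahler metric \cite{bg}.

\subsection{On the smoothing of orientifold planes}\label{sharp}

The lower bound on $\rho$ cannot be omitted from theorem \ref{exist}. Let $n=2$ and let $h$ be smooth and harmonic with $\av h=\delta$. Then $\hf$ is divergence-free with determinant one. On $\rbb^2$ it is therefore the cofactor matrix of the Hessian of a convex solution of $\det\p^2u=1$. Such a $u$ is quadratic by J\"orgens' theorem \cite{jorgens}. So $h=f\delta$, with $\av f=1$ and $-\frac12(\p_1^2+\p_2^2)f=\rho_{1212}$.

Take $\rho_{1212}=\lambda(1-\beta_\ve)$ with $\lambda$ small and fixed. By lemma \ref{pot}, it has a smooth potential $h_0$ of mean $\delta$ with $\frac12\delta\leq h_0\leq2\delta$, for every $\ve$. But
\[
f(0)=1+\frac\lambda\pi\log\ve+O(\lambda)
\]
is negative for small $\ve$, and then no solution exists. This is the familiar hole around an orientifold plane. It is exponentially small in $1/\lambda$, and we do not know whether the width $\sqrt\lambda$ in theorem \ref{webs} can be reduced to that size for intersecting sources.

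\appendix

\section{A Simons inequality}\label{simons}

We show that a harmonic metric with $\rho=S(h)$ satisfies
\begin{equation}\label{sim}
\tfrac12\Delta|\G|^2\geq\tfrac1n|\G|^4-C_n\big(|\rho|\,|\G|^2+|\p\rho|\,|\G|\big)\;.
\end{equation}
The computation follows that for maximal spacelike submanifolds \cite{cy,ishihara}, with $\G$ as the second fundamental form.

Define matrices $(M_i)_{ab}=\G_{a,ib}$. Then
\[
\p_ih=M_i+M_i^T\;,\qquad (\p_iM_j-\p_jM_i)_{ab}=\rho_{abij}\;.
\]
On one-forms the Levi-Civita connection is $\nabla_i=\p_i-M_i^Th^{-1}$. The connection $\nabla'_i=\p_i-M_ih^{-1}$ also preserves $h$. After a linear change of coordinates we may assume $h=\delta$ at a given point. There the curvatures are
\begin{equation}\label{curv}
\begin{split}
[\nabla_i,\nabla_j]&=\rho_{\cdot\,\cdot\,ij}+M_j^TM_i-M_i^TM_j\;,\\
[\nabla'_i,\nabla'_j]&=-\rho_{\cdot\,\cdot\,ij}+M_jM_i^T-M_iM_j^T\;.
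\end{split}
\end{equation}
Let $D$ act on $\G_{a,jk}$ by $\nabla'$ on the first index and by $\nabla$ on the others:
\[
D_i\G_{a,jk}=\p_i\G_{a,jk}-\big(\G_{a,ib}\G^b_{jk}+\G_{a,jb}\G^b_{ik}+\G_{a,kb}\G^b_{ij}\big)\;.
\]
The bracket is symmetric in $i,j,k$, so $D_i\G_{a,jk}-D_j\G_{a,ik}=\rho_{akij}$. With $E=0$ this gives $D^i\G_{a,ik}=\rho_a{}^i{}_{ik}$, and therefore
\[
D^iD_i\G_{a,jk}=[D^i,D_j]\G_{a,ik}+D^i\rho_{akij}+D_j\rho_a{}^i{}_{ik}\;.
\]
Contract with $\G^{a,jk}$. Since $|D\rho|\leq|\p\rho|+C_n|\G||\rho|$, all terms containing $\rho$ are bounded by the error term in \eqref{sim}.

To evaluate the rest, let $\G_a$ be the symmetric traceless matrix with entries $\G_{a,jk}$. By \eqref{curv}, the commutator acting on the indices $i$, $k$ and $a$ contributes respectively
\[
\tr(\G_a^2\G_b^2)\;,\qquad (\tr\G_a\G_b)^2-\tr(\G_a\G_b\G_a\G_b)\;,\qquad \tr(\G_a^2\G_b^2)-\tr(\G_a\G_b\G_a\G_b)\;,
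\]
summed over $a$ and $b$. The total is
\[
\sum_{a,b}(\tr\G_a\G_b)^2+\sum_{a,b}\big|[\G_a,\G_b]\big|^2\geq\tfrac1n|\G|^4\;.
\]
As $\frac12\Delta|\G|^2=|D\G|^2+\G\cdot D^iD_i\G$, this proves \eqref{sim}.

\end{document}
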